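\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}

\title[An elementary proof of the $2n^2$-inequality]{An elementary proof of the $2n^2$-inequality for $cA_1$ points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krylov, Okada, Paemurru and Park proved a $2n^2$-inequality for mobile linear systems that are not canonical at a $cA_1$ point of a $3$-fold.
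We prove it by differentiating polynomials and counting monomials.
The proof needs no tower of blow-ups, no classification of divisorial contractions, no inversion of adjunction and no previously known local inequality.
It also yields the $4n^2$-inequality for smooth points and the $4n^2/(k+1)$-inequality for $cA_k$ points.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\mbC$.

\subsection{The $2n^2$-inequality}

To prove that a Fano $3$-fold is birationally rigid, one has to control the centers at which a mobile linear system can fail to be canonical.
A point is usually ruled out by showing that the self-intersection of the system would have too large a multiplicity there.
At a smooth point the lower bound is $4n^2$ (see \cite[Theorem~2.1]{Puk13} and \cite[Corollary~3.4]{Cor00}).
Krylov, Okada, Paemurru and Park found the corresponding bound at a $cA_1$ point.

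\begin{Thm}[{$2n^2$-inequality, \cite[Theorem~1.2]{KOPP24}}] \label{thm:main}
Let $\mcM$ be a mobile linear system on a $3$-fold germ $\msp \in X$ of type $cA_1$, and let $n > 0$ be rational.
Suppose that $(X, \frac{1}{n}\mcM)$ has $\msp$ as a center of non-canonical singularities.
Then two general members $D_1, D_2 \in \mcM$ satisfy
\[
\mult_{\msp} (D_1 \cdot D_2) > 2n^2.
\]
\end{Thm}

We know of three earlier proofs.
\begin{itemize}
\item In \cite{KOPP24}, the cycle $D_1 \cdot D_2$ is followed through a tower of blow-ups of singular points, smooth points and curves. The resulting relations are combined by counting paths in an oriented graph.
\item Krylov, Okada and Paemurru \cite{KOP25} treat all isolated $cA_k$ points. They use the classification of divisorial contractions to these points and a Fulton--Lazarsfeld inequality for weighted blow-ups.
\item Chang, Chen and Okada \cite[Theorems~2.1 and~2.2]{CCO26} restrict the pair to a general hyperplane section by inversion of adjunction, lift it to the smooth cover of this Du Val surface, and apply Corti's inequality for surfaces \cite[Theorem~3.1]{Cor00}. They state the conclusion for $cD$ and $cE$ points, but the argument covers $cA_k$ points as well.
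\end{itemize}
The third is the shortest, because the work is done by the theorems it quotes.
Inversion of adjunction rests on log resolutions and Kawamata--Viehweg vanishing, and Corti proves his inequality by an induction on blow-ups.

The purpose of this paper is to prove Theorem~\ref{thm:main} directly from the definition of the discrepancy.
The only facts quoted are the Morse lemma, the residue formula for the canonical form of a hypersurface, and the expression of an intersection multiplicity as a length.

\subsection{The method}

Let $v$ be a divisorial valuation centered at $\msp$, with discrepancy $a$, and write $X$ as $xy = z^2 + h(t)$.
We assign weights $\alpha, \beta, \gamma, \tau$ to $x, y, z, t$, with $\alpha + \beta \le 2a$.
Repeated differentiation shows that the monomials $x^i y^j z^e t^l$ with $e \le 1$ and of weight less than $N$ are linearly independent modulo the ideal $\{v \ge N\}$.
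This bounds the colength of the ideal from below, while the equations of $D_1$ and $D_2$ bound it from above.
The theorem follows by comparing the two bounds and using $\alpha\beta \le a^2$.

The ingredients have precedents.
Estimating a polynomial through its derivatives by means of wedge products is the device behind the Shestakov--Umirbaev inequality \cite{SU04}, in the form given by Kuroda \cite{Kur08} and V\'en\'ereau \cite{Ven07}.
Differentiation is also used for Izumi-type estimates, as in \cite{Li18}.
The growth of the colength above is measured by the volume of $v$, introduced in \cite{ELS03} and compared with the discrepancy in \cite{Li18}.
A count of monomials followed by the inequality of arithmetic and geometric means appears in \cite{dFEM04}, after a degeneration to monomial ideals.
What we add is the choice of weights, which makes such a count possible for any divisorial valuation on the singular $3$-fold itself.

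\subsection{Relation to birational rigidity}

In \cite{KOPP24}, Theorem~\ref{thm:main} excludes $cA_1$ points as maximal centers on factorial sextic double solids and on many Fano weighted complete intersections.
For instance, if $X$ is a sextic double solid and $\mcM \subset |{-nK_X}|$, then cutting with a general anticanonical surface through $\msp$ gives $\mult_{\msp}(D_1 \cdot D_2) \le n^2 (-K_X)^3 = 2n^2$.
We do not revisit the global arguments of that paper, or the separate Corti-type inequality that it uses for del Pezzo fibrations.

\section{Preliminaries}

\subsection{Non-canonical centers}

A normal $3$-fold germ $\msp \in X$ is \emph{of type $cA_k$} if it can be embedded analytically in $(\mbC^4, 0)$ so that a general hyperplane through the origin cuts out an $A_k$ singularity.
We will not need the singularity of $X$ to be isolated.

Let $\varphi \colon Y \to X$ be a birational morphism from a normal variety, and let $E \subset Y$ be a prime divisor with $\varphi(E) = \msp$.
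We call $E$ a \emph{prime divisor over $\msp$}.
Its \emph{discrepancy} $a_E$ is its coefficient in $K_Y - \varphi^* K_X$.
The point $\msp$ is a \emph{center of non-canonical singularities} of $(X, \frac{1}{n}\mcM)$ if
\begin{equation} \label{eq:NF}
\ord_E \varphi^* \mcM > n a_E
\end{equation}
for some such $E$.
For the pair to be defined, the members of $\mcM$ must be $\mbQ$-Cartier.
We do not require them to be Cartier.

\subsection{Coordinates at a $cA_1$ point} \label{sec:coord}

Let $\msp \in X \subset \mbC^4$ be of type $cA_1$, with analytic local ring $R$.
Let $D_1, D_2$ be effective Cartier divisors through $\msp$ with no common component, and let $f_1, f_2 \in R$ be their equations.
Choose a general linear form $t$ on $\mbC^4$.
The hyperplane $(t = 0)$ contains no tangent line of the curve $D_1 \cap D_2$ at $\msp$, so its local intersection number with $D_1 \cdot D_2$ is the multiplicity of this cycle.
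Since $R$ is Cohen--Macaulay, this number is a length \cite[Section~7.1]{Ful98}:
\begin{equation} \label{eq:length}
\mult_{\msp} (D_1 \cdot D_2) = \dim_{\mbC} R/(f_1, f_2, t).
\end{equation}

The equation of $X$, restricted to $(t = 0)$, has a nondegenerate critical point.
By the Morse lemma with a parameter, a coordinate change that fixes $t$ turns the equation into a nondegenerate quadratic form in the other three coordinates plus a function of $t$.
Hence we may assume that
\begin{equation} \label{eq:X}
X = (xy = z^2 + h(t)), \qquad h \in \mbC\{t\}.
\end{equation}
The canonical sheaf of $X$ is then generated by the Poincar\'e residue
\[
\omega = \frac{dt \wedge dx \wedge dz}{x}.
\]

\subsection{Orders of differential forms} \label{sec:forms}

Let $E \subset Y$ be a prime divisor over $\msp$, and set $a = a_E$.
At a general point $\msq \in E$, take local coordinates $u_1, u_2, u_3$ on $Y$ with $E = (u_1 = 0)$.
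We pull back functions and forms from $\msp \in X$ to $\msq \in Y$ without changing their names.
For a meromorphic function $g$, let $v(g)$ be its order along $E$, with $v(0) = \infty$.
Thus $v \ge 0$ on $R$, and $v \ge 1$ on the maximal ideal of $R$.

\begin{Def}
Expand a meromorphic differential form $\eta$ at $\msq$ in the basis of wedge products of $du_1/u_1$, $du_2$, $du_3$.
The \emph{order} $v(\eta)$ is the least value of $v$ on the coefficients.
\end{Def}

For any meromorphic function $g$ we have
\begin{equation} \label{eq:rules}
v(g\eta) = v(g) + v(\eta), \qquad
v(\eta \wedge dg) \ge v(\eta) + v(g), \qquad
v(\omega) = a + 1.
\end{equation}
The first relation is clear.
The second holds because the coefficients of $dg$ are $u_1 \partial g/\partial u_1$, $\partial g/\partial u_2$ and $\partial g/\partial u_3$, each of order at least $v(g)$.
The third is the definition of the discrepancy: $\omega$ is $u_1^{a}\, du_1 \wedge du_2 \wedge du_3$ times a function of order zero.

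\section{Proofs of the local inequalities}

\subsection{Weights associated to a divisorial valuation}

We work with the coordinates \eqref{eq:X} and the valuation $v$ of Section~\ref{sec:forms}.
The forms $dt$, $dt \wedge dx$ and $dt \wedge dx \wedge dz = x\omega$ are nonzero, so their orders are finite.

\begin{Def}
Set
\begin{align*}
\alpha &= v(dt \wedge dx) - v(dt), & \beta &= 2\gamma - v(x), \\
\gamma &= v(dt \wedge dx \wedge dz) - v(dt \wedge dx), & \tau &= v(t).
\end{align*}
A \emph{standard monomial} is a monomial $x^i y^j z^e t^l$ with $i, j, l \ge 0$ and $e \in \{0, 1\}$.
Its \emph{weight} is $i\alpha + j\beta + e\gamma + l\tau$.
\end{Def}

The value of $v$ on a sum can be larger than its value on every term.
The next lemma shows that the weights limit this cancellation.

\begin{Lem} \label{lem:key}
Let $P$ be a nontrivial $\mbC$-linear combination of standard monomials.
Then some monomial occurring in $P$ has weight at least $v(P)$.
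\end{Lem}

\begin{proof}
For $G \in \mbC\{t\}[x, x^{-1}, z]$ and $H \in \mbC[t, x]$ we have
\[
dt \wedge dx \wedge dG = (\partial_z G)\, dt \wedge dx \wedge dz, \qquad
dt \wedge dH = (\partial_x H)\, dt \wedge dx.
\]
Taking orders and using \eqref{eq:rules}, we get
\begin{equation} \label{eq:diff}
v(G) \le \gamma + v(\partial_z G), \qquad v(H) \le \alpha + v(\partial_x H).
\end{equation}

Choose a monomial $x^i y^j z^e t^l$ of $P$ by first maximizing $m = 2j + e$, then maximizing $i$, and then minimizing $l$.
Note that $m$ determines $j$ and $e$.
Let $H \in \mbC[t, x]$ be the coefficient of $y^j z^e$ in $P$.
The substitution $y = (z^2 + h(t))/x$ turns $P$ into a polynomial of degree $m$ in $z$ with leading coefficient $x^{-j} H$.
After this substitution,
\[
\partial_z^m P = m!\, x^{-j} H, \qquad \partial_x^i H = t^l c(t) \quad \text{with } c(0) \ne 0.
\]
Apply the first inequality of \eqref{eq:diff} $m$ times and the second $i$ times:
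\begin{align*}
v(P) &\le m\gamma - j v(x) + v(H) \\
&\le m\gamma - j v(x) + i\alpha + l\tau = i\alpha + j\beta + e\gamma + l\tau. \qedhere
\end{align*}
\end{proof}

\begin{Lem} \label{lem:sum}
The numbers $\alpha, \beta, \gamma, \tau$ are positive, and $\alpha + \beta \le 2a$.
In particular $a > 0$.
\end{Lem}

\begin{proof}
Lemma~\ref{lem:key} for $P = x, y, z$ gives $\alpha \ge v(x)$, $\beta \ge v(y)$ and $\gamma \ge v(z)$.
Since $\tau = v(t)$, all four numbers are positive.
By \eqref{eq:rules} we have $v(dt) \ge v(t) \ge 1$, so
\begin{equation} \label{eq:sum}
\alpha + \gamma - v(x) = v(\omega) - v(dt) \le a.
\end{equation}
As $\alpha - v(x) \ge 0$, it follows that
\[
\alpha + \beta = (\alpha - v(x)) + 2\gamma \le 2(\alpha - v(x) + \gamma) \le 2a. \qedhere
\]
\end{proof}

\begin{Ex}
Let $h = t^M$, and let $E$ be the exceptional divisor of the blow-up with weights $(s, 2r - s, r, 1)$ on $(x, y, z, t)$, where $0 < s \le r \le M/2$.
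In the chart $t = u_1$, $x = u_1^s u_2$, $z = u_1^r u_3$, the forms $dt$, $dt \wedge dx$ and $dt \wedge dx \wedge dz$ have orders $1$, $1 + s$ and $1 + s + r$.
So $\alpha, \beta, \gamma, \tau$ are the weights of the blow-up, and $\alpha + \beta = 2r = 2a$.
\end{Ex}

\subsection{The inequality for $cA_1$ points}

We prove a slightly more precise statement, in which the two divisors need not move.

\begin{Thm} \label{thm:cA1}
Let $\msp \in X$ be of type $cA_1$, and let $D_1, D_2$ be effective $\mbQ$-Cartier divisors on $X$ with no common component.
Let $E$ be a prime divisor over $\msp$ with discrepancy $a$, and set $\nu_i = \ord_E \varphi^* D_i$.
Then
\[
\mult_{\msp} (D_1 \cdot D_2) \ge \frac{2 \nu_1 \nu_2}{a^2}.
\]
\end{Thm}

\begin{proof}
Both sides are homogeneous of degree one in each $D_i$, and both vanish if some $D_i$ misses $\msp$.
So we may assume that $D_1, D_2$ are Cartier and pass through $\msp$.
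Take $f_1, f_2$ and $x, y, z, t$ as in Section~\ref{sec:coord}, and set $\mu = \mult_{\msp}(D_1 \cdot D_2)$.
We estimate the colength of the ideal
\[
I_N = \{\, g \in R \mid v(g) \ge N \,\}
\]
in two ways as $N \to \infty$.
Recall that, for fixed $c_1, c_2, c_3 > 0$, the inequality $i c_1 + j c_2 + l c_3 < N$ has $N^3/(6 c_1 c_2 c_3) + O(N^2)$ solutions in nonnegative integers.

By Lemma~\ref{lem:key}, the standard monomials of weight less than $N$ are linearly independent in $R/I_N$.
Counting them for $e = 0$ and for $e = 1$, we find
\begin{equation} \label{eq:lower}
\dim_{\mbC} R/I_N \ge \frac{2 N^3}{6 \alpha \beta \tau} + O(N^2).
\end{equation}

Set $J = (f_1, f_2, t)$.
By \eqref{eq:length}, there are $b_1, \dots, b_{\mu} \in R$ that span $R/J$.
For each $r$, the products $b_s f_1^i f_2^j t^l$ with $i + j + l = r$ span $J^r/J^{r+1}$.
Since $J^N \subset I_N$, all these products together span $R/I_N$.
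Those with $i\nu_1 + j\nu_2 + l\tau \ge N$ lie in $I_N$, so
\begin{equation} \label{eq:upper}
\dim_{\mbC} R/I_N \le \frac{\mu N^3}{6 \nu_1 \nu_2 \tau} + O(N^2).
\end{equation}

Comparing \eqref{eq:lower} with \eqref{eq:upper} gives $\mu \ge 2\nu_1\nu_2/(\alpha\beta)$.
Finally, $\alpha\beta \le (\alpha + \beta)^2/4 \le a^2$ by Lemma~\ref{lem:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $E$ satisfying \eqref{eq:NF}.
General members $D_1, D_2$ of the mobile system $\mcM$ have no common component, and $\nu_1, \nu_2 > na > 0$.
Theorem~\ref{thm:cA1} gives $\mult_{\msp}(D_1 \cdot D_2) > 2n^2$.
\end{proof}

\begin{Rem}
Equality holds in Theorem~\ref{thm:cA1} for two general hyperplane sections through $\msp$ and the ordinary blow-up of $\msp$, where $a = \nu_1 = \nu_2 = 1$ and the multiplicity is $2$.
See also \cite[Remark~2.3]{CCO26}.
\end{Rem}

\subsection{Smooth points and $cA_k$ points}

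The degree of \eqref{eq:X} in $z$ played no special role.
Letting it vary, we recover the $4n^2$-inequality and the $4n^2/(k+1)$-inequality of \cite[Theorem~1.3]{KOP25}.
Here a $cA_0$ point means a smooth point.

\begin{Thm}
Let $\msp \in X$ be of type $cA_k$ with $k \ge 0$, and let $D_i$, $E$, $a$, $\nu_i$ be as in Theorem~\ref{thm:cA1}.
Then
\[
\mult_{\msp} (D_1 \cdot D_2) \ge \frac{4}{k+1} \cdot \frac{\nu_1 \nu_2}{a^2}.
\]
\end{Thm}

\begin{proof}
Reduce to Cartier divisors through $\msp$ and choose a general $t$ as before, so that \eqref{eq:length} holds.
If $k \ge 1$, the Morse lemma with parameters $z, t$ gives an equation $xy = g(z, t)$ in which $g(z, 0)$ has order $k + 1$.
By Weierstrass preparation, after absorbing a unit into $y$, we may take $g \in \mbC\{t\}[z]$ monic of degree $k + 1$.
If $k = 0$, take coordinates $x, y, t$ on $X$ and use the equation $xy = z$.
In both cases $\omega = dt \wedge dx \wedge dz/x$ generates the canonical sheaf.

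Keep the definitions of $\alpha, \gamma, \tau$, set $\beta = (k+1)\gamma - v(x)$, and allow $0 \le e \le k$ in standard monomials.
The proof of Lemma~\ref{lem:key} applies with $y = g/x$ and $m = (k+1)j + e$.
Positivity of the weights, the bound $\alpha \ge v(x)$ and \eqref{eq:sum} follow as before, so
\[
\alpha + \beta = (\alpha - v(x)) + (k+1)\gamma \le (k+1)a.
\]
The factor $2$ in \eqref{eq:lower} becomes $k + 1$, and \eqref{eq:upper} is unchanged.
Therefore
\[
\mult_{\msp} (D_1 \cdot D_2) \ge \frac{(k+1)\nu_1\nu_2}{\alpha\beta} \ge \frac{4 \nu_1 \nu_2}{(k+1) a^2}. \qedhere
\]
\end{proof}

\begin{thebibliography}{KOPP24}

\bibitem[CCO26]{CCO26}
C.-K.~Chang, J.-J.~Chen and T.~Okada,
\emph{Local inequalities for $cD$ and $cE$ singularities},
arXiv:2608.28372.

\bibitem[Cor00]{Cor00}
A.~Corti,
\emph{Singularities of linear systems and $3$-fold birational geometry},
in Explicit birational geometry of $3$-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, Cambridge Univ. Press, 2000, 259--312.

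\bibitem[dFEM04]{dFEM04}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a},
\emph{Multiplicities and log canonical threshold},
J. Algebraic Geom. \textbf{13} (2004), 603--615.

\bibitem[ELS03]{ELS03}
L.~Ein, R.~Lazarsfeld and K.~E.~Smith,
\emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields},
Amer. J. Math. \textbf{125} (2003), 409--440.

\bibitem[Ful98]{Ful98}
W.~Fulton,
\emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[KOP25]{KOP25}
I.~Krylov, T.~Okada and E.~Paemurru,
\emph{Local inequalities for $cA_k$ singularities},
arXiv:2508.21676.

\bibitem[KOPP24]{KOPP24}
I.~Krylov, T.~Okada, E.~Paemurru and J.~Park,
\emph{$2n^2$-inequality for $cA_1$ points and applications to birational rigidity},
Compos. Math. \textbf{160} (2024), no.~7; arXiv:2205.12743.

\bibitem[Kur08]{Kur08}
S.~Kuroda,
\emph{A generalization of the Shestakov--Umirbaev inequality},
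J. Math. Soc. Japan \textbf{60} (2008), 495--510.

\bibitem[Li18]{Li18}
C.~Li,
\emph{Minimizing normalized volumes of valuations},
Math. Z. \textbf{289} (2018), 491--513.

\bibitem[Puk13]{Puk13}
A.~Pukhlikov,
\emph{Birationally rigid varieties},
Math. Surveys Monogr. \textbf{190}, Amer. Math. Soc., 2013.

\bibitem[SU04]{SU04}
I.~P.~Shestakov and U.~U.~Umirbaev,
\emph{Poisson brackets and two-generated subalgebras of rings of polynomials},
J. Amer. Math. Soc. \textbf{17} (2004), 181--196.

\bibitem[V\'en07]{Ven07}
S.~V\'en\'ereau,
\emph{A parachute for the degree of a polynomial in algebraically independent ones},
arXiv:0704.1561.

\end{thebibliography}

\end{document}
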